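\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{cons}[theorem]{Construction}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\GF{{\rm GF}}
\def\rk{{\rm rk}}
\def\Tr{{\rm Tr}}
\def\N{{\rm N}}

\begin{document}

\title{New bounds on symmetric and Hermitian rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS_{n,q}$ and $\cH_{n,q^2}$ be the spaces of symmetric matrices over $\GF(q)$ and of Hermitian matrices over $\GF(q^2)$ of order $n$, endowed with the rank distance. We construct a $2$--code of $\cS_{3,q}$, $q$ odd, of size $2q^4-2q^3+q^2$ and a $2$--code of $\cH_{3,q^2}$ of size $2q^6-q^5$. Both are asymptotically twice as large as the largest additive $2$--codes, whereas the factor obtainable from earlier results is $3/2$. For $q$ even we prove that a $2$--code of $\cS_{3,q}$ has fewer than $8q^{4.922}$ elements, which lowers the exponent of the known bound $(1/2+o(1))q^5$. For general $n$ we obtain $2$--codes exceeding the additive bound by a factor exponential in $n$. Finally, if $4$ divides $n$, we exhibit an $n$--code of $\cH_{n,q^2}$ of size $3q(q^n-1)/(2q+2)+1$.

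\medskip\noindent\textbf{Keywords:} rank distance codes; symmetric matrices; Hermitian matrices; partial spreads; $2$--rank.
\end{abstract}

\section{Introduction}

Throughout, $q=p^t$ with $p$ a prime. We write $\cS_{n,q}$ for the space of symmetric matrices of order $n$ over $\GF(q)$ and $\cH_{n,q^2}$ for the space of Hermitian matrices of order $n$ over $\GF(q^2)$. A non--empty subset $\cC$ of one of these spaces is a {\em $d$--code} if $\rk(A-B)\ge d$ for all distinct $A,B\in\cC$. It is {\em additive} if it is a subgroup, and {\em maximum} if no $d$--code of the same space is larger. The additive case is settled. An additive $d$--code of $\cH_{n,q^2}$ has at most $q^{n(n-d+1)}$ elements \cite{S3}, an additive $2$--code of $\cS_{n,q}$ has at most $q^{n(n+1)/2-\lceil n/2\rceil}$ elements \cite{S1,S2}, and these bounds are attained; the last Hermitian cases are in \cite{SZ}. For even $d$, non--additive codes can be larger. Cossidente, Marino and Pavese \cite[Theorem 6.2]{CMP} proved that a maximum $2$--code $\cC$ satisfies
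\begin{align}
q^4+q^3+1&\le|\cC|\le\frac{q(q^2-1)(q^2+q+1)}{2}+1 &&\mbox{in }\cS_{3,q},\ q>2,\label{oldS}\\
q^6+\frac{q(q-1)(q^4+q^2+1)}{2}&\le|\cC|\le q^4(q^4-q^3+q^2-q+1)&&\mbox{in }\cH_{3,q^2}.\label{oldH}
\end{align}
More recently Messia and Zullo \cite{MZ} showed that, for $q$ odd, a partial ovoid of $\cQ^-(5,q)$ of size $\mu$ yields a $2$--code of $\cS_{3,q}$ of size $q^2(\mu-1)$. They deduced the lower bound $q^4+2q^3$ and, for every odd $n\ge3$, a $2$--code of $\cS_{n,q}$ exceeding the additive bound by the factor $1+2/q$. Their reduction can also be applied to the dual of the partial spread of $\cH(3,q^2)$ of size $(3q^2-q)/2+1$ found by Aguglia, Cossidente and Ebert \cite{ACE}, and then it gives $(3q^4-q^3)/2$. So, for $n=3$ and large $q$, earlier results reach $3/2$ times the additive bound in both spaces.

\bigskip

Here this factor is raised to $2$. We construct $2$--codes of size
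$$
2q^4-2q^3+q^2\ \mbox{ in }\cS_{3,q},\ q\mbox{ odd},\qquad\qquad 2q^6-q^5\ \mbox{ in }\cH_{3,q^2}.
$$
The first exceeds $(3q^4-q^3)/2$ by $q^2(q-1)(q-2)/2$ and is larger than $q^4+2q^3$ for $q\ge5$. The second exceeds the lower bound in \eqref{oldH} by $q(q-1)(q^4-q^2-1)/2$. In the opposite direction, we show that a $2$--code $\cC$ of $\cS_{3,q}$, $q=2^t$, satisfies
\begin{equation}\label{newS}
|\cC|<8\left(17+\sqrt{177}\right)^t<8q^{4.922}.
\end{equation}
To our knowledge this is the first bound of order smaller than $q^5$. These results are collected in Theorem \ref{main} and extended to arbitrary $n$ in Theorem \ref{general}.

Their strength is asymptotic. The bound \eqref{newS} is better than \eqref{oldS} for $t\ge51$. For small fields some sporadic codes remain larger than ours, for instance those tabulated in \cite{MZ} for odd $q\le13$. For $q$ odd we do not improve the upper bound in \eqref{oldS}.

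\bigskip

We also consider $n$--codes of $\cH_{n,q^2}$. For $n\equiv2\pmod4$ there is one of size $(3q^n-q^{n/2})/2$ \cite[Theorem 6.1]{CMP}, while for $n\equiv0\pmod4$ the best general value we know of is $q^n+1$ \cite{GLSV,S3}. In Theorem \ref{spread} we improve the latter for every $q>2$, reaching the asymptotic factor $3/2$ in this case too.

\section{Preliminaries}

\subsection{Densities of $2$--codes}

A matrix of rank one in $\cS_{n,q}$ or $\cH_{n,q^2}$ has the form $\lambda vv^\top$ or $\lambda vv^*$, respectively, where $\lambda\in\GF(q)\setminus\{0\}$, $v$ is a non--zero column vector and $^*$ denotes the conjugate transpose. In particular its diagonal is not zero. If $\cM$ is one of these spaces and $\cC$ is a maximum $2$--code of $\cM$, put $\delta(\cM)=|\cC|/|\cM|$.

\begin{lemma}\label{density}
For all positive integers $n,m$,
$$
\delta(\cS_{n,q})\ge\delta(\cS_{n+1,q}),\qquad\delta(\cH_{n,q^2})\ge\delta(\cH_{n+1,q^2}),\qquad\delta(\cS_{2m,q})\ge\delta(\cH_{m,q^2}).
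$$
\end{lemma}
\begin{proof}
Suppose that an additive map $\pi:\cM\to\cM'$ sends matrices of rank one to matrices of rank one, and let $\cC'$ be a $2$--code of $\cM'$. For $B\in\cM'$, no two elements of $\pi^{-1}(\cC'+B)$ are at distance one. The average size of these sets is $|\cC'||\cM|/|\cM'|$, so $\delta(\cM)\ge\delta(\cM')$.

For the first two inequalities, let $\pi$ append a zero row and a zero column. For the third, take $\xi\in\GF(q^2)\setminus\GF(q)$, $P=\begin{pmatrix}I_m&\xi I_m\end{pmatrix}$ and $\pi(S)=PSP^*$. Then $\pi(\lambda vv^\top)=\lambda(Pv)(Pv)^*$, and $Pv\ne0$ for every non--zero $v\in\GF(q)^{2m}$.
\end{proof}

The resulting inequality $\delta(\cS_{3,q})\ge\delta(\cH_{2,q^2})$ is, for $q$ odd, the reduction of \cite{MZ}. The next lemma is the block product of \cite[Section 6]{MZ}, which works for Hermitian matrices as well.

\begin{lemma}\label{block}
$\delta(\cS_{n+m,q})\ge\delta(\cS_{n,q})\,\delta(\cS_{m,q})$ and $\delta(\cH_{n+m,q^2})\ge\delta(\cH_{n,q^2})\,\delta(\cH_{m,q^2})$.
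\end{lemma}
\begin{proof}
Take all matrices whose two diagonal blocks, of orders $n$ and $m$, lie in given maximum $2$--codes. If two of them were at distance one, their corresponding diagonal blocks would be at distance at most one, hence equal. Their difference would then have rank one and zero diagonal, which is impossible.
\end{proof}

\subsection{Hermitian polar spaces}

The polar space $\cH(2n-1,q^2)$ is defined by a non--degenerate Hermitian form on a vector space of dimension $2n$ over $\GF(q^2)$. Its {\em generators} are the totally isotropic subspaces of vector dimension $n$. Two subspaces are called {\em disjoint} if they share only the zero vector, and a {\em partial spread} is a set of pairwise disjoint generators. We use two known results.

\begin{lemma}[\cite{GLSV}; see also Lemma 4.1 of \cite{CMP}]\label{corr}
The space $\cH_{n,q^2}$ has an $n$--code of size $M$ if and only if $\cH(2n-1,q^2)$ has a partial spread of size $M+1$.
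\end{lemma}

\begin{lemma}[\cite{DKMS}, \cite{ISX}]\label{known}
A partial spread of $\cH(3,q^2)$ has at most $\beta(q)+1$ members, where
$$
\beta(q)=\min\left\{\frac{q^3+q}{2},\left(\frac{2p^3+p}{3}\right)^t\right\}.
$$
\end{lemma}

\subsection{The rank of a polynomial}

Let $R=\GF(2)[x_1,x_2,x_3,y_1,y_2,y_3]$ and let $R'$ be a copy of $R$ in primed variables. The {\em rank} $\rk(\Phi)$ of $\Phi\in R\otimes R'$ is the least number of terms in an expression $\Phi=\sum_jf_jg_j$ with $f_j\in R$, $g_j\in R'$. Clearly
\begin{equation}\label{rank}
\rk(\Phi+\Psi)\le\rk(\Phi)+\rk(\Psi),\quad\rk(\Phi\Psi)\le\rk(\Phi)\,\rk(\Psi),\quad\rk(\Phi^2)\le\rk(\Phi).
\end{equation}
For a linear functional $\psi:R'\to\GF(2)$ put $\psi(\Phi)=\sum_j\psi(g_j)f_j$. As $\psi$ varies, these polynomials form a subspace $[\Phi]$ of $R$ of dimension $\rk(\Phi)$. If $g\in R'$, then $[g\Phi]\subseteq[\Phi]$.

For subspaces $U_1,U_2$ of $R$, we denote by $U_1U_2$ the span of the products $u_1u_2$, $u_i\in U_i$, and by $U_1^{(2)}$ the subspace $\{u^2\;|\;u\in U_1\}$, which has the same dimension as $U_1$. Given a functional $\varphi$ and $g\in R'$, the map $\psi(h)=\varphi(gh^2)$ is again a functional, and
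\begin{equation}\label{square}
\varphi(fg\Phi^2)=f\,\psi(\Phi)^2\quad\mbox{for all }f\in R,\ \Phi\in R\otimes R'.
\end{equation}
In particular $[fg\Phi^2]\subseteq f[\Phi]^{(2)}$.

\section{Codes beyond the additive bound}

The following theorem gathers our results for $n=3$.

\begin{theorem}\label{main}
Let $\cC$ be a maximum $2$--code of $\cS_{3,q}$. If $q$ is odd, then
$$
|\cC|\ge2q^4-2q^3+q^2,
$$
and if $q=2^t$, then
$$
\frac{3q^4-q^3}{2}\le|\cC|<8\left(17+\sqrt{177}\right)^t.
$$
Let $\cC$ be a maximum $2$--code of $\cH_{3,q^2}$. Then
$$
2q^6-q^5\le|\cC|\le q^5\beta(q).
$$
\end{theorem}

The first, third and fourth inequalities are the main contributions. They are proved in Theorems \ref{lowerS}, \ref{upperS} and \ref{lowerH}. The other two also improve \eqref{oldS}, for $q\ge4$, and \eqref{oldH}, but they follow quickly from known results and Lemma \ref{density}; see Corollary \ref{easy}. We begin with $n$--codes.

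\subsection{Partial spreads of $\cH(8m-1,q^2)$}

As in \cite{ACE} and \cite[Section 6.1]{CMP}, we obtain three generators from each of many pairs of mutually polar subspaces. In \cite{CMP} the pairs come from a Desarguesian spread, and $n/2$ has to be odd. For $n/2$ even we select them by a norm condition, as in the spreads of Andr\'e \cite{A}.

Let $n=4m$ and $L=\GF(q^n)$, and let $\Tr$ and $\N$ be the trace and the norm from $L$ to $\GF(q^2)$. On the $n$--dimensional $\GF(q^2)$--space $L^2$ consider the non--degenerate Hermitian form
$$
h\big((u,v),(u',v')\big)=\Tr(uv'^q)+\Tr(u'v^q)^q.
$$
Put $\Delta_x=\{(u,xu)\;|\;u\in L\}$ for $x\in L$, and $\Delta_\infty=\{0\}\times L$. Note that $\Delta_0^\perp=\Delta_0$ and $\Delta_\infty^\perp=\Delta_\infty$. Let $T$ contain exactly one element of each pair $\{a,a^q\}$, $a\in\GF(q^2)\setminus\GF(q)$, and let $X=\{x\in L\;|\;\N(x)\in T\}$. Then
$$
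|X|=\frac{q^2-q}{2}\cdot\frac{q^n-1}{q^2-1}=\frac{q(q^n-1)}{2(q+1)}.
$$

\begin{lemma}\label{pairs}
The $2|X|+2$ subspaces $\Delta_0$, $\Delta_\infty$ and $\Delta_x$, $\Delta_x^\perp$, $x\in X$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Any two of the subspaces $\Delta_x$, $x\in L\cup\{\infty\}$, are complementary, and hence so are their polars. It remains to compare $\Delta_x^\perp$ and $\Delta_y$ for $x,y\in X$, possibly equal. We have
$$
h\big((u,xu),(u',v')\big)=\Tr\big(u^{q^2}(v'^{q^2}+x^qu')^q\big),
$$
so $(u',v')\in\Delta_x^\perp$ if and only if $v'^{q^2}=-x^qu'$. Suppose that this holds with $v'=yu'\ne0$. Since $\N(-1)=(-1)^{2m}=1$, taking norms gives $\N(y)=\N(x)^q$, contrary to the choice of $T$.
\end{proof}

\begin{theorem}\label{spread}
If $4$ divides $n$, then $\cH(2n-1,q^2)$ has a partial spread of size $\frac{3q(q^n-1)}{2(q+1)}+2$. Hence $\cH_{n,q^2}$ has an $n$--code of size $\frac{3q(q^n-1)}{2(q+1)}+1$.
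\end{theorem}
\begin{proof}
Consider the $2n$--dimensional space of triples $w=(w_1,w_2,w_3)$ with $w_i\in L^2$ and $w_1+w_2+w_3=0$; indices are read modulo $3$. Fix $\omega\in\GF(q^2)\setminus\{0\}$ with $\omega^q=-\omega$. The expression
$$
\omega\big(h(w_i,w'_{i+1})-h(w_{i+1},w'_i)\big)
$$
does not depend on $i$ and defines a non--degenerate Hermitian form. Therefore each
$$
G_i(x)=\{w\;|\;w_i\in\Delta_x,\ w_{i+1}\in\Delta_x^\perp\}
$$
is a generator. For $x\in\{0,\infty\}$ it consists of the triples with all entries in $\Delta_x$, so it does not depend on $i$.

By Lemma \ref{pairs}, $G_i(x)$ and $G_i(y)$ are disjoint for distinct $x,y\in X\cup\{0,\infty\}$. Let $x,y\in X$ and $w\in G_i(x)\cap G_{i+1}(y)$. Then $w_{i+1}\in\Delta_x^\perp\cap\Delta_y=\{0\}$, and so $w_i=-w_{i+2}\in\Delta_x\cap\Delta_y^\perp=\{0\}$. Thus $G_1(0)$, $G_1(\infty)$ and the $G_i(x)$, $1\le i\le3$, $x\in X$, form a partial spread of size $3|X|+2$. The last claim follows from Lemma \ref{corr}.
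\end{proof}

\subsection{$2$--codes of $\cS_{3,q}$}

\subsubsection{The upper bound in even characteristic}

We bound a code by the rank of a matrix that restricts to the identity on it. This method goes back to Haemers \cite{Hae} and was applied to polar spaces in \cite{BM,ISX}. We estimate the rank one binary digit of $q-1$ at a time, in the spirit of the $2$--rank computations of \cite{CSX}.

Below, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. In $R\otimes R'$ put
$$
c_i=x_jx_k'+x_kx_j',\qquad z_i=y_i+c_i,\qquad\ell_i=z_i+y_i',\qquad\Phi_t=(\ell_1\ell_2\ell_3)^{2^t-1},
$$
and let $r_t=\rk(\Phi_t)$, $t\ge0$. Each $\ell_i$ is unchanged when primed and unprimed variables are exchanged. Moreover $\rk(\ell_i)\le4$, so \eqref{rank} gives
\begin{equation}\label{small}
\rk\big(\ell_i^{2^t}\big)\le4,\qquad\rk\big(\ell_i^{2^t-1}\big)\le4^t.
\end{equation}

\begin{lemma}\label{fit}
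If $\cC$ is a $2$--code of $\cS_{3,q}$, $q=2^t$, then $|\cC|\le r_t+6\cdot16^t$.
\end{lemma}
\begin{proof}
To $S=(S_{ab})\in\cS_{3,q}$ assign the coordinates $x_i=\sqrt{S_{ii}}$ and $y_i=S_{jk}+x_jx_k$. Then $\rk(S)\le1$ if and only if $y_1=y_2=y_3=0$. If $S$ and $S'$ have coordinates $(x,y)$ and $(x',y')$, then the $y_i$--coordinate of $S+S'$ is
$$
S_{jk}+S'_{jk}+(x_j+x_j')(x_k+x_k')=\ell_i.
$$
Hence the values of $\Psi=\prod_i(1+\ell_i^{q-1})$ on $\cC\times\cC$ form the identity matrix, and $|\cC|\le\rk(\Psi)$. Expanding the product and using \eqref{rank} and \eqref{small}, we get $\rk(\Psi)\le1+3\cdot4^t+3\cdot16^t+r_t\le r_t+6\cdot16^t$.
\end{proof}

Let $s=x_1y_1+x_2y_2+x_3y_3$ and consider the subspaces
$$
D=\langle1,x_1,x_2,x_3\rangle,\qquad B=\langle1,x_1,x_2,x_3,y_1,y_2,y_3,s\rangle
$$
of $R$. Put $w_t=\dim(D[\Phi_t])$. We shall bound $r_{t+1}$ and $w_{t+1}$ in terms of $r_t$ and $w_t$. Fix $t\ge0$ and write
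$$
\Phi=\Phi_t,\qquad V=[\Phi],\qquad W=DV,\qquad E=\sum_i[\ell_i\Phi],\qquad U=W+DE.
$$
Since $\ell_i\Phi=\ell_i^{2^t}\ell_j^{2^t-1}\ell_k^{2^t-1}$, from \eqref{small} we have
\begin{equation}\label{error}
\dim E\le12\cdot16^t,\qquad\dim U\le w_t+48\cdot16^t.
\end{equation}

\begin{lemma}\label{absorb}
$[z_i\Phi]\subseteq V+E$ and $BV\subseteq U$.
\end{lemma}
\begin{proof}
The first claim follows from $z_i=\ell_i+y_i'$. For any functional $\psi$,
$$
y_i\psi(\Phi)=\psi(z_i\Phi)+x_j\psi(x_k'\Phi)+x_k\psi(x_j'\Phi)\in V+E+W\subseteq U.
$$
Since $\sum_ix_ic_i=0$, we have $s=\sum_ix_iz_i$. Hence $s\psi(\Phi)=\sum_ix_i\psi(z_i\Phi)\in D(V+E)=U$.
\end{proof}

Let $A$ be the span of the polynomials
$$
x_i,\quad y_i,\quad x_jx_k,\quad y_jy_k,\quad x_iy_j,\quad x_iy_k,\quad x_jy_j+x_ky_k,\quad x_is,\quad y_is.
$$
The three polynomials $x_jy_j+x_ky_k$ add up to zero, so $\dim A\le26$. Let $Z$ be the space of all polynomials
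\begin{equation}\label{zeta}
\zeta_\psi=y_1y_2y_3\,\psi(\Phi)^2+\sum_iy_ix_jx_k\,\psi(x_i'\Phi)^2,
\end{equation}
where $\psi$ is a functional on $R'$.

\begin{lemma}\label{step1}
We have
\begin{equation}\label{incl}
[\Phi_{t+1}]\subseteq W^{(2)}+AV^{(2)}+Z+\langle x_1,x_2,x_3\rangle E^{(2)},
\end{equation}
and $r_{t+1}\le26r_t+2w_t+36\cdot16^t$.
\end{lemma}
\begin{proof}
Since $\Phi_{t+1}=\Phi^2\prod_i(z_i+y_i')$, it is enough to show that the right hand side of \eqref{incl} contains $[z\Phi^2]$ when $z$ is one of $1$, $z_i$, $z_jz_k$, $z_1z_2z_3$. We have $z_i=y_i+x_jx_k'+x_kx_j'$ and
\begin{align*}
z_jz_k={}&y_jy_k+x_iy_jx_j'+x_iy_kx_k'+(x_jy_j+x_ky_k)x_i'\\
&+x_jx_kx_i'^2+x_ix_kx_i'x_j'+x_ix_jx_i'x_k'+x_i^2x_j'x_k'.
\end{align*}
So in the first three cases every coefficient of a primed monomial in $z$ lies in $A+D^{(2)}$, and \eqref{square} gives $[z\Phi^2]\subseteq AV^{(2)}+W^{(2)}$.

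For the last case, direct expansion gives
\begin{align*}
\sum_iy_jy_kc_i&=\sum_i(y_is+x_iy_i^2)x_i',\\
\sum_iy_ic_jc_k&=\sum_i\big(y_ix_jx_kx_i'^2+x_is\,x_j'x_k'\big),\\
c_1c_2c_3&=\sum_ix_ix_i'c_i^2.
\end{align*}
Adding these and $y_1y_2y_3$, we obtain
$$
z_1z_2z_3=\Big(y_1y_2y_3+\sum_iy_ix_jx_kx_i'^2\Big)+\sum_i\big(y_is\,x_i'+x_is\,x_j'x_k'\big)+\sum_ix_ix_i'z_i^2.
$$
Multiply by $\Phi^2$, apply a functional and use \eqref{square}. The first summand gives an element of $Z$ and the second an element of $AV^{(2)}$. The third gives an element of $\sum_ix_i[z_i\Phi]^{(2)}$, which by Lemma \ref{absorb} lies in $AV^{(2)}+\langle x_1,x_2,x_3\rangle E^{(2)}$. This proves \eqref{incl}.

As $\Phi$ is symmetric in the two sets of variables, it belongs to $V\otimes V'$, where $V'$ is the primed copy of $V$. Thus the linear map $\psi\mapsto\zeta_\psi$ depends only on the restriction of $\psi$ to the primed copy of $W$, and $\dim Z\le w_t$. The bound on $r_{t+1}$ now follows from \eqref{incl} and \eqref{error}.
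\end{proof}

\begin{lemma}\label{step2}
$w_{t+1}\le48r_t+8w_t+552\cdot16^t$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the span of the $14$ squarefree quadratic monomials of $R$ other than $x_1y_1$, and let $\Lambda_3$ be the span of the $20$ squarefree cubic monomials. Put
$$
F=\Lambda+\Lambda_3+s\Lambda,\qquad Y=FV^{(2)}+BU^{(2)}+\Lambda E^{(2)}.
$$
Then $\dim F\le48$ and, by \eqref{error},
$$
\dim Y\le48r_t+8(w_t+48\cdot16^t)+14\cdot12\cdot16^t=48r_t+8w_t+552\cdot16^t.
$$
It therefore suffices to show that $Y$ contains the product of $D$ with each of the four summands in \eqref{incl}.

Let $J=F+BB^{(2)}$. By Lemma \ref{absorb}, $JV^{(2)}\subseteq Y$. We claim that $J$ contains every polynomial of degree at most $3$, and the product of $s$ with every polynomial of degree at most $2$. Indeed, a monomial of degree at most $3$ lies in $BB^{(2)}$ unless it is squarefree of degree $2$ or $3$, in which case it lies in $\Lambda+\langle s\rangle+\Lambda_3$. The product of $s$ with the square of a variable lies in $BB^{(2)}$. The product of $s$ with a squarefree quadratic monomial lies in $s\Lambda+\langle s^2\rangle$, and $s^2\in B^{(2)}$. This proves the claim.

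It follows that $DA\subseteq J$, so $DAV^{(2)}\subseteq Y$. Clearly $DW^{(2)}\subseteq BU^{(2)}$. Also $Dx_iE^{(2)}\subseteq Y$, because $x_iE^{(2)}$ and $x_i^2E^{(2)}$ lie in $BU^{(2)}$, while $x_ix_j,x_ix_k\in\Lambda$.

It remains to consider $DZ$. By \eqref{zeta}, $Z\subseteq\Lambda_3V^{(2)}\subseteq Y$. Given $\psi$, put $f_0=\psi(\Phi)$ and $f_i=\psi(x_i'\Phi)$; these are elements of $V$. Comparing the coefficients of $f_0^2$, $f_i^2$, $f_j^2$, $f_k^2$ shows that
\begin{align*}
x_i\zeta_\psi={}&s\,\big(y_jy_kf_0^2+x_jx_kf_i^2\big)+y_jx_k\,\big(y_kf_0+x_if_j+x_jf_i\big)^2\\
&+y_kx_j\,\big(y_jf_0+x_if_k+x_kf_i\big)^2.
\end{align*}
The first term is in $s\Lambda V^{(2)}$. The other two are $y_jx_k\,\psi(z_k\Phi)^2$ and $y_kx_j\,\psi(z_j\Phi)^2$, which lie in $\Lambda(V+E)^{(2)}$ by Lemma \ref{absorb}. Hence $x_i\zeta_\psi\in Y$.
\end{proof}

\begin{theorem}\label{upperS}
If $\cC$ is a $2$--code of $\cS_{3,q}$, $q=2^t$, then $|\cC|<8\left(17+\sqrt{177}\right)^t<8q^{4.922}$.
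\end{theorem}
\begin{proof}
Let $\rho=17+\sqrt{177}$, so that $(\rho-26)(\rho-8)=96$ and $30.3<\rho<2^{4.922}$. Put $\theta=2/(\rho-8)<0.09$. Then $26+48\theta=\rho$ and $2+8\theta=\rho\theta$. Set $m_t=r_t+\theta w_t+6\cdot16^t$. By Lemmas \ref{step1} and \ref{step2},
$$
m_{t+1}\le\rho(r_t+\theta w_t)+(36+552\theta+96)16^t\le\rho m_t,
$$
since $132+552\theta<181.7<6\rho$. As $r_0=1$ and $w_0=4$, we have $m_0<8$. Lemma \ref{fit} now gives $|\cC|\le m_t<8\rho^t$.
\end{proof}

\subsubsection{The lower bound in odd characteristic}

Let $q$ be odd, let $\chi$ be the quadratic character of $\GF(q)$ and fix a non--square $\nu$. The linear map
$$
\phi:S\in\cS_{3,q}\longmapsto\Big(S_{11},\,S_{22},\,S_{33},\,\sum_{a,b}S_{ab}\Big)\in\GF(q)^4
$$
is onto, since $2\ne0$. Call a vector {\em mixed} if the product of two of its entries is a non--square.

\begin{lemma}\label{mixed}
If $S\in\cS_{3,q}$ has rank one, then $\phi(S)$ is not mixed and has at least two non--zero entries.
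\end{lemma}
\begin{proof}
We have $\phi(\lambda vv^\top)=\lambda\big(v_1^2,v_2^2,v_3^2,(v_1+v_2+v_3)^2\big)$, and any three of the four linear forms involved are independent.
\end{proof}

The non--zero vectors $(a,\nu a)$ are mixed. This is the observation behind the classical cocliques in the strong square of a Paley graph, see \cite{Lov}. We apply it to two pairs of coordinates.

\begin{cons}\label{consS}
For $i\in\{1,2\}$ and $j\in\{3,4\}$ let
\begin{align*}
\cA_i&=\{a\in\GF(q)^4\;|\;a_i=0,\ a_4=\nu a_3,\ \chi(a_3)=(-1)^i\},\\
\cA_j&=\{b\in\GF(q)^4\;|\;b_j=0,\ b_2=\nu b_1,\ \chi(-b_1)=(-1)^{j+1}\}.
\end{align*}
Put $\cA=\{0\}\cup\cA_1\cup\cA_2\cup\cA_3\cup\cA_4$.
\end{cons}

\begin{theorem}\label{lowerS}
The set $\phi^{-1}(\cA)$ is a $2$--code of $\cS_{3,q}$ of size $2q^4-2q^3+q^2$.
\end{theorem}
\begin{proof}
By Lemma \ref{mixed}, it is a $2$--code provided that the difference of any two vectors of $\cA$ is mixed or has at most one non--zero entry.

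Let $a,a'\in\{0\}\cup\cA_1\cup\cA_2$. If $a_3\ne a_3'$, the last two entries of $a-a'$ have product $\nu(a_3-a_3')^2$, so $a-a'$ is mixed. If $a_3=a_3'$, then either both vectors are zero or they lie in the same $\cA_i$. In the latter case they agree in positions $i$, $3$ and $4$. The same argument applies to $\{0\}\cup\cA_3\cup\cA_4$.

Now let $a\in\cA_i$ and $b\in\cA_j$, with $i\in\{1,2\}$ and $j\in\{3,4\}$. The definitions give $\chi(a_j)=(-1)^{i+j+1}$ and $\chi(-b_i)=(-1)^{i+j}$. The entries of $a-b$ in positions $i$ and $j$ are $-b_i$ and $a_j$, so $a-b$ is mixed.

In particular the four sets $\cA_1,\dots,\cA_4$ are pairwise disjoint. Each consists of $q(q-1)/2$ non--zero vectors, so $|\cA|=2q^2-2q+1$. Every fibre of $\phi$ has $q^2$ elements.
\end{proof}

\subsection{$2$--codes of $\cH_{n,q^2}$}

Let $n\ge2$, let $e_0,\dots,e_n$ be the standard basis of $\GF(q)^{n+1}$, and let $E_{ab}$ denote the matrix units. Define
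$$
\bar\phi:H\in\cH_{n,q^2}\longmapsto\Big(\sum_{a,b}H_{ab},\,H_{11},\dots,H_{nn}\Big)\in\GF(q)^{n+1},\qquad\sigma(H)=\sum_{a\le b}H_{ab}.
$$
The map $\bar\phi$ is $\GF(q)$--linear. It is onto, because $H_{12}+H_{21}$ takes every value in $\GF(q)$.

\begin{lemma}\label{two}
If $H\in\cH_{n,q^2}$ has rank one, then $\bar\phi(H)$ has at least two non--zero entries. If it has exactly two, they have a common value $c$, and for $q$ even $\sigma(H)=c$.
\end{lemma}
\begin{proof}
Write $H=\lambda vv^*$ and $v_0=-(v_1+\dots+v_n)$. The entries of $\bar\phi(H)$ are $\lambda v_i^{q+1}$, $0\le i\le n$. The $v_i$ add up to zero, so at least two of them are non--zero. Suppose that only $v_i$ and $v_j$, $i<j$, are non--zero. Then $v_j=-v_i$ and both entries equal $c=\lambda v_i^{q+1}$. Moreover $H=cE_{jj}$ if $i=0$, and $H=c(E_{ii}+E_{jj}-E_{ij}-E_{ji})$ otherwise. In both cases $\sigma(H)=c$.
\end{proof}

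\begin{cons}\label{consH}
For $q$ odd, let $\Omega$ contain exactly one element of each pair $\{c,-c\}$, $c\in\GF(q)\setminus\{0\}$. For $q$ even, let $\Omega$ contain exactly one element of each pair $\{a,a+1\}$, $a\in\GF(q^2)$. Let $\cC$ consist of the kernel of $\bar\phi$ together with the matrices $H$ such that $\bar\phi(H)=ce_i$ for some $c\ne0$ and $0\le i\le n$, and
$$
c\in\Omega\ \mbox{ if $q$ is odd},\qquad\sigma(H)/c\in\Omega\ \mbox{ if $q$ is even}.
$$
\end{cons}

\begin{theorem}\label{lowerH}
The set $\cC$ is a $2$--code of $\cH_{n,q^2}$ of size
$$
q^{n^2-n-1}\left(1+\frac{(n+1)(q-1)}{2}\right).
$$
In particular, $\cH_{3,q^2}$ has a $2$--code of size $2q^6-q^5$.
\end{theorem}
\begin{proof}
Suppose that $H,H'\in\cC$ are at distance one. By Lemma \ref{two}, $\bar\phi(H)=ce_i$ and $\bar\phi(H')=-ce_j$ for some $i\ne j$ and $c\ne0$. If $q$ is odd, then $c,-c\in\Omega$, a contradiction. If $q$ is even, then $\sigma(H)/c$ and $\sigma(H')/c$ are elements of $\Omega$ differing by $1$, again a contradiction.

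Every fibre of $\bar\phi$ has $q^{n^2-n-1}$ elements. For $q$ odd, $\cC$ consists of the kernel and half of the $(n+1)(q-1)$ fibres over the vectors $ce_i$. For $q$ even, adding $c(E_{12}+E_{21})$ preserves the fibre over $ce_i$ and changes $\sigma(H)/c$ by $1$. So $\cC$ consists of the kernel and half of each of these fibres.
\end{proof}

For $n=2$ this is the size $(3q^2-q)/2$ given by \cite{ACE}, and Construction \ref{consH} can be seen as a higher--dimensional version of that example. The next corollary completes the proof of Theorem \ref{main}.

\begin{cor}\label{easy}
For every $q$, the space $\cS_{3,q}$ has a $2$--code of size at least $(3q^4-q^3)/2$, and every $2$--code of $\cH_{3,q^2}$ has at most $q^5\beta(q)$ elements.
\end{cor}
\begin{proof}
By Lemma \ref{density}, $\delta(\cS_{3,q})\ge\delta(\cS_{4,q})\ge\delta(\cH_{2,q^2})\ge\delta(\cH_{3,q^2})$. By Theorem \ref{lowerH} and Lemmas \ref{corr} and \ref{known}, $(3q^2-q)/2\le q^4\delta(\cH_{2,q^2})\le\beta(q)$.
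\end{proof}

\subsection{Matrices of arbitrary order}

\begin{theorem}\label{general}
Let $n\ge3$, $m=\lceil n/2\rceil$ and $\gamma=2-1/q$.
\begin{itemize}
\item[(i)] $\cH_{n,q^2}$ has a $2$--code of size at least $\gamma^{\lfloor n/3\rfloor}q^{n(n-1)}$.
\item[(ii)] $\cS_{n,q}$ has a $2$--code of size at least $\gamma^{\lfloor m/3\rfloor}q^{n(n+1)/2-m}$. If $n$ and $q$ are odd, the factor $\gamma^{\lfloor m/3\rfloor}$ may be replaced by $(2-2/q+1/q^2)\gamma^{\lfloor(n-3)/6\rfloor}$.
\item[(iii)] If $q$ is even, every $2$--code of $\cS_{n,q}$ has fewer than $8q^{n(n+1)/2-1.078}$ elements.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\delta(\cH_{1,q^2})=q^{-1}$, and $\delta(\cH_{3,q^2})\ge\gamma q^{-3}$ by Theorem \ref{lowerH}. Lemma \ref{block} gives $\delta(\cH_{k,q^2})\ge\gamma^{\lfloor k/3\rfloor}q^{-k}$ for all $k\ge1$, and (i) follows.

The first claim of (ii) follows from $\delta(\cS_{n,q})\ge\delta(\cS_{2m,q})\ge\delta(\cH_{m,q^2})$. The second is Theorem \ref{lowerS} if $n=3$. If $n>3$ is odd, it follows from that theorem and $\delta(\cS_{n,q})\ge\delta(\cS_{3,q})\,\delta(\cH_{(n-3)/2,q^2})$, which holds by Lemmas \ref{density} and \ref{block}.

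Finally, for $q$ even, $\delta(\cS_{n,q})\le\delta(\cS_{3,q})<8q^{-1.078}$ by Lemma \ref{density} and Theorem \ref{upperS}.
\end{proof}

The powers of $q$ in (i) and (ii) are the additive bounds, so these are exceeded by a factor exponential in $n$. Part (iii) should be compared with \cite[Corollary 5.3]{CMP}, where the bound has order $q^{n(n+1)/2-1}$.

\begin{prob}
Let $\cC$ be a maximum $2$--code of $\cS_{3,q}$. Is $|\cC|/q^4$ unbounded? Is $|\cC|=o(q^5)$ for odd $q$?
\end{prob}

\end{document}
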